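\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[Equality in the Suita inequality]{Equality in the higher dimensional Suita inequality and in its higher order versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\l ocki and Zwonek bounded the higher order Bergman kernels of a pseudoconvex domain in $\CC^n$ from below by those of its Azukawa indicatrix. For bounded hyperconvex domains we give a necessary and sufficient condition for equality. It follows that equality for all kernels with orders in a set $S$ forces the domain to be biholomorphic to the indicatrix precisely when the numbers $n+k$, $k\in S$, have greatest common divisor $1$. For smooth strongly pseudoconvex domains with $n\geq2$ one equality of any order suffices, while for real analytic pseudoconvex domains it does not. Among all bounded pseudoconvex domains, equality in every order characterizes the indicatrix with a pluripolar set removed. We also answer in the negative a question of B\l ocki and Zwonek on logarithmic convexity.
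\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $D\subset\CC^n$ is a bounded pseudoconvex domain containing $0$, $L_h^2(D)$ is its Bergman space, and $G$ is its \textit{pluricomplex Green function} with pole at $0$. Thus $G-\log|z|$ is bounded. Integrals are taken with respect to the Lebesgue measure $\lambda^{2n}$. The \textit{Azukawa metric} and the \textit{Azukawa indicatrix} at $0$ are
\[
A(x):=\exp\Big(\limsup_{\lambda\to0}\big(G(\lambda x)-\log|\lambda|\big)\Big),\qquad I:=\{A<1\}.
\]
The function $\log A$ is plurisubharmonic and $I$ is a bounded balanced domain. Put $D_a:=e^{-a}\{G<a\}$ for $a\leq0$ and $D_{-\infty}:=I$. Let $\HH_k$ be the space of homogeneous polynomials of degree $k$. The \textit{higher order Bergman kernel} associated with $H\in\HH_k$ is
\[
K_D^H(0):=\sup\{|H(\partial)f(0)|^2:\ f\in L_h^2(D),\ \|f\|_D\leq1,\ f=O(|z|^k)\}.
\]

The main theorem of \cite{Blo-Zwo 2020} (see \cite{Bao-Gua-Sun 2025} for another proof) asserts that $a\mapsto K^H_{D_a}(0)$ is non-decreasing on $[-\infty,0]$. In particular,
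\begin{equation}\label{eq:suita}
K_D^H(0)\geq K_I^H(0).
\end{equation}
For $H=1$ this is the higher dimensional Suita inequality $K_D(0)\lambda^{2n}(I)\geq1$ of \cite{Blo-Zwo 2015}. We write $D\simeq I$ if some biholomorphism of $D$ onto $I$ fixes $0$. This is the same as being biholomorphic to a balanced domain by a map fixing $0$, and it gives equality in \eqref{eq:suita} for all $H$. Our aim is to decide when else equality holds.

For $n=1$ the answer is known: it was found in \cite{Gua-Zho 2015} for $H=1$ and in \cite{Gua-Mi-Yua 2022} for higher orders. Fibrations over products of Riemann surfaces were treated in \cite{Bao-Gua-Yua 2022}. Xu and Zhou \cite{Xu-Zho 2022} showed that in the case of equality all the sets $\{G<a\}$ have a common extremal function, and they constructed Hartogs domains with equality. The closest result to ours is that of Wang \cite{Wan 2026}. He proved, as conjectured in \cite{Blo-Zwo 2015}, that for convex $D$ and $H=1$ equality holds only if $D\simeq I$.

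We drop convexity and allow all $H$. Theorem~\ref{thm:main} shows that for hyperconvex $D$ equality is equivalent to the existence of a holomorphic vector field on $D$ solving two first order equations. The necessity holds for every $D$. In Section~\ref{sec:degrees} we describe the hyperconvex domains with equality in prescribed degrees (Theorem~\ref{thm:degrees}). Equality in the degrees $k\in S$ forces $D\simeq I$ exactly when $\gcd\{n+k:k\in S\}=1$. So degrees $0$ and $1$ always suffice, and degree $0$ alone suffices only for $n=1$. Equality in all degrees is characterized without hyperconvexity (Theorem~\ref{thm:all}).

Section~\ref{sec:single} concerns a single $H$. For smooth strongly pseudoconvex $D$ and $n\geq2$, inequality \eqref{eq:suita} is strict for every $H\neq0$ unless $D\simeq I$ (Theorem~\ref{thm:strong}). Section~\ref{sec:examples} contains examples showing that these results are sharp. There we also prove that $\log K_{D_a}^H(0)$ need not be convex in $a$, which answers a question from \cite{Blo-Zwo 2020}.

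The idea that equality in an $L^2$-estimate produces a holomorphic vector field is taken from \cite{Ber 2015}. In \cite{Wan 2026} it was applied near the pole, for convex $D$ and $H=1$. Here the field is obtained on the whole domain, and the results come from studying its poles.

\section{A criterion for equality}\label{sec:criterion}
Fix $k\geq0$ and put $N:=n+k$. For $Q\in\HH_k$ let $F_Q\in L_h^2(D)$ be the function of least norm with $F_Q=Q+O(|z|^{k+1})$. It is orthogonal to all functions which are $O(|z|^{k+1})$. Define a Hermitian form on $\HH_k$ by $q_D(Q,Q'):=\int_DF_Q\overline{F_{Q'}}$. Note that $q_I(Q,Q')=\int_IQ\overline{Q'}$.

The number $K_D^H(0)$ is the squared $q_D$-norm of the functional $Q\mapsto H(\partial)Q$, and every functional on $\HH_k$ has this form. Hence the theorem of \cite{Blo-Zwo 2020} says that
\begin{equation}\label{eq:forms}
q_D\leq q_{D_a}\leq q_I .
\end{equation}
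Let $\EE_k\subset\HH_k$ be the null space of $q_I-q_D$, and define $H^\sharp\in\HH_k$ by $H(\partial)Q=q_I(Q,H^\sharp)$. Diagonalizing $q_D$ with respect to $q_I$ we see that \textit{equality holds in \eqref{eq:suita} if and only if $H^\sharp\in\EE_k$}.

For a vector field $X=(X_1,\dots,X_n)$ we write $Xu:=\sum X_j\partial u/\partial z_j$ and $\dv X:=\sum\partial X_j/\partial z_j$. Since $G\in W^{1,1}_{loc}$, the function $XG$ is defined almost everywhere. If $D$ is hyperconvex, then $e^G$ is continuous and $G\to0$ at $\partial D$ (see \cite{Dem 1987}). Moreover, $A$ is then continuous and the upper limit defining it is a limit (see \cite{Zwo 2000}).

\begin{theorem}\label{thm:main}
Let $Q\in\HH_k$. If $Q\in\EE_k$, then there are a holomorphic function $F=Q+O(|z|^{k+1})$ and a holomorphic vector field $X$ on $D$ such that
\begin{equation}\label{eq:field}
\dv X=NF,\qquad 2XG=F.
\end{equation}
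One may take $F=F_Q$ and $X$ with $G|X|\in L^2(D)$. Conversely, if $D$ is hyperconvex and such $F$ and $X$ exist, then $Q\in\EE_k$.
\end{theorem}

The next lemma is essentially \cite[Proposition 6.1]{Xu-Zho 2022}. We deduce it from \eqref{eq:forms}.

\begin{lemma}\label{lem:common}
Let $Q\in\EE_k$, $Q'\in\HH_k$, $a\leq0$, and let $g\in L_h^2(\{G<a\})$ satisfy $g=Q'+O(|z|^{k+1})$. Then
\[
\int_{\{G<a\}}g\overline{F_Q}=e^{2Na}q_I(Q',Q).
\]
\end{lemma}

\begin{proof}
Consider the pseudoconvex domain
\[
\tilde D:=\{(z,\zeta)\in D\times\CC:e^{2G(z)}+|\zeta|^2<1\}.
\]
Its Green function is at least $\frac12\log(e^{2G}+|\zeta|^2)$, so its indicatrix lies in $\{A^2+|\zeta|^2<1\}$. Apply \eqref{eq:forms} to $\tilde D$ and $Q$, and restrict the minimal function to $\zeta=0$. By the sub-mean value inequality in $\zeta$ we get $f=Q+O(|z|^{k+1})$, holomorphic in $D$, with
\[
\int_D|f|^2(1-e^{2G})\leq\int_I|Q|^2(1-A^2).
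\]
By Fubini's theorem this means that
\[
\int_{-\infty}^0e^{2a}\Big(\int_{\{G<a\}}|f|^2-e^{2Na}q_I(Q,Q)\Big)da\leq0.
\]
On the other hand, scaling and \eqref{eq:forms} give
\[
\int_{\{G<a\}}|f|^2\geq e^{2Na}q_{D_a}(Q,Q)=e^{2Na}q_I(Q,Q).
\]
So equality holds here for almost all $a$, and by left continuity for all $a\leq0$. Thus $f$ is the minimal function on every set $\{G<a\}$, and in particular $f=F_Q$. The integral in the lemma therefore equals $e^{2Na}q_{D_a}(Q',Q)$. Finally, $Q$ lies in the null space of $q_I-q_{D_a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q\in\EE_k$ and $F:=F_Q$. We first find a function for which H\"ormander's estimate is an equality. Put
\[
\chi(t):=(2N-1)t-2\log(-t),\quad\varphi:=\chi(G),\quad u:=(2N-\chi'(G))F=\Big(1+\frac2G\Big)F.
\]
The function $\chi$ is convex and increasing for $t<0$, and $\chi''e^{-\chi}=2e^{-(2N-1)t}$.

A holomorphic $g\in L^2(D,e^{-\varphi})$ is $O(|z|^k)$, because $e^{-\varphi}\geq c|z|^{1-2N}$ near $0$. It is also square integrable on $\{G<a\}$ for $a<0$. If $g=Q'+O(|z|^{k+1})$, then by Lemma~\ref{lem:common} the image of the measure $g\overline F\lambda^{2n}$ under $G$ is $2Nq_I(Q',Q)e^{2Nt}dt$. The same holds for $g=F$. Since
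\[
\int_{-\infty}^0(t+2)^2e^tdt=2\int_{-\infty}^0e^tdt,\qquad\int_{-\infty}^0(t^2+2t)e^tdt=0,
\]
we obtain
\begin{equation}\label{eq:u}
\|u\|_\varphi^2=2\int_D|F|^2e^{-(2N-1)G}<\infty,\qquad u\perp\mathcal O(D)\cap L^2(D,e^{-\varphi}).
\end{equation}

Exhaust $D$ by smooth strongly pseudoconvex domains $\Omega_\nu\Subset D$. Let $G_\nu\downarrow G$ be regularizations which are smooth, plurisubharmonic and negative near $\overline\Omega_\nu$. Put $\varphi_\nu:=\chi(G_\nu)$ and $u_\nu:=(1+2/G_\nu)F$, and let $\|\cdot\|_\nu$ be the norm of $L^2(\Omega_\nu,e^{-\varphi_\nu})$. In this space write $u_\nu=h_\nu+v_\nu$, where $h_\nu$ is holomorphic and $v_\nu$ is orthogonal to holomorphic functions.

The functions $u_\nu e^{-\varphi_\nu/2}$, extended by zero, tend to $ue^{-\varphi/2}$ in $L^2(D)$. Indeed, they are dominated by $(2+|G|)e^{-(N-1/2)G}|F|\in L^2(D)$. Passing to a subsequence, we may assume that $h_\nu$ tends locally uniformly to some $h\in\mathcal O(D)\cap L^2(D,e^{-\varphi})$. Then $h_\nu e^{-\varphi_\nu/2}\to he^{-\varphi/2}$ weakly, and by \eqref{eq:u}
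\[
\|h_\nu\|_\nu^2=\langle u_\nu,h_\nu\rangle_\nu\to\langle u,h\rangle_\varphi=0.
\]
Hence $\|v_\nu\|_\nu\to\|u\|_\varphi$.

We now use \cite{Hor 1965}. By H\"ormander's theorem with the weight $\varphi_\nu+|z|^2$, the equation $\bar\partial v=\beta$ can be solved for $\bar\partial$-closed $\beta$ with $\|v\|_\nu\leq C\|\beta\|_\nu$, where $C$ is independent of $\nu$. By duality $v_\nu=\bar\partial^*\beta_\nu$ for a $\bar\partial$-closed form $\beta_\nu=-\sum Y^\nu_jd\bar z_j$ with $\|\beta_\nu\|_\nu\leq C\|v_\nu\|_\nu$. Thus
\begin{equation}\label{eq:adjoint}
v_\nu=\dv Y^\nu-\chi'(G_\nu)Y^\nu G_\nu .
\end{equation}
The Morrey--Kohn--H\"ormander inequality gives
\[
\sum_{j,l}\Big\|\frac{\partial Y_j^\nu}{\partial\bar z_l}\Big\|_\nu^2+\int_{\Omega_\nu}\chi''(G_\nu)|Y^\nu G_\nu|^2e^{-\varphi_\nu}\leq\|v_\nu\|_\nu^2 .
\]
Since $\bar\partial u_\nu=-\chi''(G_\nu)F\bar\partial G_\nu$, we also have
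\[
\|v_\nu\|_\nu^2=\langle\bar\partial u_\nu,\beta_\nu\rangle_\nu=\int_{\Omega_\nu}\chi''(G_\nu)F\,\overline{Y^\nu G_\nu}\,e^{-\varphi_\nu}.
\]
We complete the square and use $\chi''e^{-\chi}\geq2$, $G_\nu\geq G$ and \eqref{eq:u}:
\begin{align*}
\sum_{j,l}\Big\|\frac{\partial Y_j^\nu}{\partial\bar z_l}\Big\|_\nu^2+2\int_{\Omega_\nu}|Y^\nu G_\nu-F|^2
&\leq2\int_{\Omega_\nu}|F|^2e^{-(2N-1)G_\nu}-\|v_\nu\|_\nu^2\\
&\leq\|u\|_\varphi^2-\|v_\nu\|_\nu^2\to0.
\end{align*}
So a subsequence of $Y^\nu$ converges weakly in $L^2_{loc}(D)$ to a holomorphic field $Y\in L^2(D,e^{-\varphi})$. By \eqref{eq:adjoint},
\[
\dv Y^\nu=2NF-h_\nu+\chi'(G_\nu)(Y^\nu G_\nu-F)\to2NF\quad\text{in }L^2_{loc}.
\]
As $G_\nu\to G$ in $L^2_{loc}$, the functions $Y^\nu G_\nu=\dv(G_\nu Y^\nu)-G_\nu\dv Y^\nu$ tend to $YG$ as distributions. Hence $YG=F$, and $X:=Y/2$ has the required properties.

Conversely, let $D$ be hyperconvex and assume \eqref{eq:field}. For $g\in\mathcal O(D)$ and $\eta\in C_0^\infty((-\infty,0))$ the field $\eta(G)\bar gX$ has compact support, so
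\[
0=\int_D\dv(\eta(G)\bar gX)=\int_D\big(N\eta(G)+\tfrac12\eta'(G)\big)F\bar g .
\]
It follows that $\int_{\{G<a\}}F\bar g=c(g)e^{2Na}$ for $a<0$, with a constant $c(g)$. Let $g=Q'+O(|z|^{k+1})$ with $Q'\in\HH_k$. The sets $D_a$ are uniformly bounded, and their characteristic functions tend almost everywhere to that of $I$. Rescaling and letting $a\to-\infty$ we get $c(g)=q_I(Q,Q')$. The choice $g=F$ gives $\|F\|_D^2=q_I(Q,Q)$, and the choice $Q'=0$ shows that $F=F_Q$. Thus $Q\in\EE_k$.
\end{proof}

For a holomorphic vector field $V$ we denote its local complex flow by $\phi_\tau$. If $2VG=c$ is a real constant, then
\begin{equation}\label{eq:flow}
G(\phi_\tau(z))=G(z)+c\re\tau .
\end{equation}
Indeed, $G(\phi_\tau(z))-c\re\tau$ is plurisubharmonic in $(\tau,z)$, and its distributional derivatives in $\tau$ vanish. Put $dz:=dz_1\wedge\dots\wedge dz_n$, and let $\sigma$ be the contraction of $dw$ with the Euler field $\sum w_j\partial/\partial w_j$. The linearization below follows the argument given in \cite{Wan 2026} for convex domains.

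\begin{lemma}\label{lem:linear}
Let $V$ be a holomorphic vector field near $0$.
\begin{enumerate}[(a)]
\item If $VG=0$, then $V=0$.
\item If $2VG=1$, then there is a holomorphic germ $\Phi=z+O(|z|^2)$ with $V\Phi=\Phi$ and $G=\log A\circ\Phi$. If moreover $F=Q+O(|z|^{k+1})$, $Q\in\HH_k$, and $\dv(FV)=NF$, then
\begin{equation}\label{eq:pullback}
F\,dz=\Phi^*(Q\,dw),\qquad FV\lrcorner\,dz=\Phi^*(Q\sigma).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:flow} the orbits of points close to $0$ stay in a small ball. So they are bounded entire curves, hence constant.

(b) By \eqref{eq:flow}, $V(0)=0$. Moreover, for $z$ near $0$ and $\re\tau\leq0$ the point $\phi_\tau(z)$ is defined and $|\phi_\tau(z)|$ is comparable to $e^{\re\tau}|z|$. Thus the matrices $\exp(\tau(V'(0)-\mathrm{id}))$ and their inverses are bounded for $\re\tau\leq0$. By Liouville's theorem $V'(0)=\mathrm{id}$.

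Consequently $\frac d{dt}(e^t\phi_{-t}(z))=O(e^{-t}|z|^2)$, so $\Phi:=\lim_{t\to\infty}e^t\phi_{-t}$ exists and satisfies $V\Phi=\Phi$. By \eqref{eq:flow}, $G=h\circ\Phi$ for a plurisubharmonic $h$ with $h(\lambda w)=h(w)+\log|\lambda|$. The function $G(\lambda x)-\log|\lambda|=h(\Phi(\lambda x)/\lambda)$ is subharmonic in $\lambda$ near $0$, so its upper limit at $0$ is $h(x)$. Hence $h=\log A$.

Finally, $\dv(FV)=NF$ means that the Lie derivative of $F\,dz$ along $V$ is $NF\,dz$. So in the coordinates $w=\Phi(z)$ this form is homogeneous of degree $N$, which gives \eqref{eq:pullback}.
\end{proof}

If $(F,X)$ and $(F',X')$ solve \eqref{eq:field}, possibly with different $N$, then $(F'X-FX')G=0$. By Lemma~\ref{lem:linear}(a), $F'X=FX'$. Thus, as soon as some $\EE_k$ is non-trivial, the meromorphic field
\[
V:=X/F
\]
on $D$ is independent of $k$ and of $Q\in\EE_k\setminus\{0\}$. We call it the \textit{radial field}. It satisfies $2VG=1$.

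\begin{proposition}\label{prop:poles}
Let $D$ be hyperconvex and $\EE_k\neq\{0\}$ for some $k$. Then $D\simeq I$ if and only if the radial field is holomorphic in $D$.
\end{proposition}

\begin{proof}
If $D\simeq I$, then $V$ is the pull-back of the Euler field by Lemma~\ref{lem:linear}(a). Conversely, let $V$ be holomorphic. By \eqref{eq:flow} the maps $\phi_{-t}$, $t\geq0$, are defined on $D$ and tend to $0$. The formula $\Phi=e^t\Phi\circ\phi_{-t}$ extends $\Phi$ to an injective map with $G=\log A\circ\Phi$ on $D$. Hence $\Phi:D\to I$ is proper, and therefore onto.
\end{proof}

\section{On the degrees in which equality holds}\label{sec:degrees}
Let $m\geq1$. We call $D$ \textit{$m$-balanced} if there is a holomorphic germ $\Phi=z+O(|z|^2)$ such that $\Pi:=(\Phi^\alpha)_{|\alpha|=m}$ extends holomorphically to $D$ and $G=\log A\circ\Phi$ on $D$. The last condition makes sense, since $\Pi(z)$ determines $\Phi(z)$ up to an $m$-th root of unity. For hyperconvex $D$ we may view $\Pi$ as a proper map $D\to I/\mathbb Z_m$. If $m=1$, it has degree one, as is seen over a neighborhood of $0$. So a hyperconvex $D$ is $1$-balanced if and only if $D\simeq I$.

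\begin{theorem}\label{thm:degrees}
Let $D$ be hyperconvex and let $S$ be a non-empty set of non-negative integers, with $S\neq\{0\}$ if $n\geq2$. Put $m:=\gcd\{n+k:k\in S\}$. The following are equivalent:
\begin{enumerate}[(i)]
\item equality holds in \eqref{eq:suita} for all $H$ with $\deg H\in S$;
\item $D$ is $m$-balanced;
\item equality holds in \eqref{eq:suita} for all $H$ such that $m$ divides $n+\deg H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We have $\EE_k=\HH_k$ for $k\in S$. The radial field is holomorphic near $0$. For $n=1$ this is because $V=1/(2\partial G/\partial z)$. For $n\geq2$ fix $k\in S$ with $k\geq1$. The functions $F_{z_j^k}$, $j=1,\dots,n$, have no common zero in a punctured neighborhood of $0$, and Hartogs' theorem applies.

Let $\Phi$ be given by Lemma~\ref{lem:linear}. By \eqref{eq:pullback} the quotients
\[
\theta_j:=\Phi_j/\Phi_1=F_{z_1^{k-1}z_j}/F_{z_1^k},\qquad j=2,\dots,n,
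\]
extend meromorphically to $D$. For $l\in S$ the field $X$ associated with $z_1^l$ satisfies
\[
X\lrcorner\,dz=\Phi^*(w_1^l\sigma)=\Phi_1^{n+l}\,d\theta_2\wedge\dots\wedge d\theta_n
\]
near $0$. Hence all the powers $\Phi_1^{n+l}$, $l\in S$, extend meromorphically to $D$. So does $\Phi_1^m$, and with it $\Pi$. Note that $V\Pi=m\Pi$.

Fix one solution $(F,X)$ of \eqref{eq:field} with $F\not\equiv0$, and consider the flow of $V$ in $D':=D\setminus\{F=0\}$. It satisfies $\phi_{-t}^*(F\,dz)=e^{-Nt}F\,dz$. Let $[0,T(z))$ be the maximal interval on which $t\mapsto\phi_{-t}(z)$ is defined. We claim that $T=\infty$ almost everywhere. Since $|VF/F|=|XF|/|F|^2$, a change of variables gives, for $a<0$ and $T_0<\infty$,
\begin{multline*}
\int_{\{G<a\}}|F(z)|^2\int_0^{\min\{T(z),T_0\}}\Big|\frac d{dt}\log|F(\phi_{-t}(z))|\Big|\,dt\,d\lambda^{2n}(z)\\
\leq T_0e^{2NT_0}\int_{\{G<a\}}|XF|<\infty.
\end{multline*}
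So for almost every $z$ the function $|F|$ is bounded away from zero along the orbit up to the time $\min\{T(z),T_0\}$. As $G$ decreases along the orbit, this part of it stays in a compact subset of $D'$. Therefore $T(z)>T_0$, which proves the claim.

If $T(z)=\infty$, then $\phi_{-t}(z)\to0$, and $\Pi=e^{mt}\Pi\circ\phi_{-t}$ near $z$. Taking $t$ large and using \eqref{eq:flow} we get $G(z)=\log A(\Phi(z))$. In particular $\Pi$ is bounded on a dense set, hence holomorphic. By continuity $G=\log A\circ\Phi$ everywhere.

(ii)$\Rightarrow$(iii). Let $Q\in\HH_k$, where $m$ divides $N=n+k$. In $D\setminus\{0\}$ we have $\Pi\neq0$, so $\Phi$ has local holomorphic branches which differ by $m$-th roots of unity. The forms $Q\,dw$ and $Q\sigma$ are homogeneous of degree $N$. Hence $F\,dz:=\Phi^*(Q\,dw)$ and $X\lrcorner\,dz:=\Phi^*(Q\sigma)$ are single-valued and holomorphic in $D$. Euler's identities
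\[
d(Q\sigma)=NQ\,dw,\qquad2\,\partial\log A\wedge\sigma=dw
\]
give \eqref{eq:field} off the critical set of $\Phi$, that is, almost everywhere. By Theorem~\ref{thm:main}, $Q\in\EE_k$.

The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

In Example~\ref{ex:main} we construct, for all $n\geq1$ and $m\geq2$, a hyperconvex $m$-balanced domain with $D\not\simeq I$. This gives the following.

\begin{corollary}\label{cor:gcd}
Let $S$ be a non-empty set of non-negative integers. Equality in \eqref{eq:suita} for all $H$ with $\deg H\in S$ characterizes the domains with $D\simeq I$ among bounded hyperconvex domains in $\CC^n$ if and only if $\gcd\{n+k:k\in S\}=1$.
\end{corollary}

For $S=\{0,1\}$ this says that a hyperconvex $D$ satisfies $D\simeq I$ as soon as its Bergman kernel and Bergman metric at $0$ agree with those of $I$. If all degrees are used, hyperconvexity is not needed, and we obtain an analogue of the one dimensional theorem of \cite{Gua-Zho 2015}.

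\begin{theorem}\label{thm:all}
For a bounded pseudoconvex domain $D$, equality holds in \eqref{eq:suita} for all $H$ if and only if there is a biholomorphism $D\to I\setminus E$ fixing $0$, where $E$ is a relatively closed pluripolar subset of $I$.
\end{theorem}

\begin{proof}
Removing a closed pluripolar set changes neither the Green function nor the Bergman space, so the condition is sufficient.

Assume that $\EE_k=\HH_k$ for all $k$. Since $F_1(0)=1$, the radial field is holomorphic near $0$. Let $\Phi$ be given by Lemma~\ref{lem:linear} and put $J:=\det\Phi'$. The space $L_h^2(I)$ is the orthogonal sum of the spaces $\HH_k$, and functions $F_Q$ of different degrees are orthogonal. So $Q\mapsto F_Q$ extends to an isometry $U:L_h^2(I)\to L_h^2(D)$. It is onto, because a non-zero $g$ with lowest order term $Q$ satisfies $\langle g,F_Q\rangle=q_D(Q,Q)\neq0$. By \eqref{eq:pullback}, $Uf=(f\circ\Phi)J$ near $0$.

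Multiplication by $w_j$ on $L_h^2(I)$ corresponds under $U$ to a bounded operator $M_j$ on $L_h^2(D)$, with $M_jg=\Phi_jg$ near $0$. Thus $\Phi_j=M_j1$ extends holomorphically to $D$. Being a bounded multiplier, it is a bounded function. The functions $(f\circ\Phi)J$, with $f$ a polynomial, are dense in $L_h^2(D)$, and this space contains $1,z_1,\dots,z_n$. Hence $J$ has no zeros and $\Phi$ is injective.

The bounded pseudoconvex domain $B:=\Phi(D)$ satisfies $\int_Bf\bar g=\int_If\bar g$ for all polynomials $f,g$. By the Stone--Weierstrass theorem $B$ and $I$ differ by a null set. So $\log A<0$ almost everywhere in $B$, and by plurisubharmonicity everywhere. Thus $B\subset I$ and $E:=I\setminus B\subset\partial B$.

Polynomials are dense in both $L_h^2(B)$ and $L_h^2(I)$, so $K_B=K_I$ on $B$. In particular $K_B$ is bounded near each point of $E$. If the Bergman kernel of a bounded pseudoconvex domain is bounded near a boundary point, then the complement of the domain is pluripolar near that point (see \cite{Pfl-Zwo 2002}, and also \cite{Irg 2004}). Hence $E$ is pluripolar.
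\end{proof}

\section{Domains for which one equality is sufficient}\label{sec:single}

\begin{theorem}\label{thm:strong}
Let $n\geq2$ and let $D$ be a strongly pseudoconvex domain with $C^\infty$ boundary. If equality holds in \eqref{eq:suita} for some $H\neq0$, of any degree, then $D\simeq I$.
\end{theorem}

\begin{proof}
Take $F=F_{H^\sharp}$ and $X$ from Theorem~\ref{thm:main}. By Proposition~\ref{prop:poles} it suffices to show that $X/F$ is bounded. The function $F$ is a linear combination of derivatives in $\bar w$ of $K_D(\cdot,w)$ at $w=0$, so $F\in C^\infty(\overline D)$ by \cite{Ker 1972}. We also use that $G\in C^{1,1}(\overline D\setminus\{0\})$ (see \cite{Gua 1998}, \cite{Blo 2000}).

Let $\varrho$ be a smooth strictly plurisubharmonic defining function and $\delta:=-\varrho$. By the Hopf lemma, near $\partial D$ we have $\partial G=\mu\,\partial\varrho+O(\delta)$ with a Lipschitz function $\mu\geq c>0$. So \eqref{eq:field} gives
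\begin{equation}\label{eq:normal}
X\varrho=\frac F{2\mu}+O(\delta|X|).
\end{equation}
This controls the normal component of $X$. To control the rest, let $p\in D$ be close to $\partial D$ and let $e$ be a unit vector with $\sum\varrho_j(p)e_j=0$. Put $r:=c'\sqrt{\delta(p)}$ with a small $c'>0$. Then $\delta(p)/2\leq\delta\leq2\delta(p)$ on the disc $\Delta:=\{p+\zeta e:|\zeta|\leq r\}$. With $M:=\max_\Delta|X|$, Taylor's formula for the functions $\varrho_j$ gives
\[
(X\varrho)(p+\zeta e)=h(\zeta)+\bar\zeta\sum_{j,l}\varrho_{j\bar l}(p)X_j(p+\zeta e)\bar e_l+O(r^2M),
\]
where $h$ is holomorphic. On $\Delta$ we also have $F/\mu=F/\mu(p)+O(r\max_\Delta|F|)$. Multiply \eqref{eq:normal} by $\zeta$ and average over the circle $|\zeta|=r$. The holomorphic terms drop out, and we get
\[
\Big|\sum_{j,l}\varrho_{j\bar l}(p)X_j(p)\bar e_l\Big|\leq C\big(\max_\Delta|F|+rM\big).
\]
Choose $e$ parallel to the complex tangential component of $X(p)$. By \eqref{eq:normal} and the positivity of the Levi form,
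\begin{equation}\label{eq:iterate}
|X(p)|\leq C|F(p)|+C\sqrt{\delta(p)}\,\big(1+\max_\Delta|X|\big).
\end{equation}

Since $G|X|\in L^2(D)$, we have $|X|=O(\delta^{-n-1})$. Each application of \eqref{eq:iterate} improves the exponent by $1/2$, so $X$ is bounded. One more application gives $|X|\leq C|F|+C'\sqrt\delta$ near $\partial D$.

Now let $b\in\CC$ with $|b|>C$, and consider the analytic set $Z:=\{X_j=bF\}$. On $Z$ we have $(|b|-C)|F|\leq C'\sqrt\delta$ near $\partial D$. Since $n\geq2$, all components of $Z$ have positive dimension, and the maximum principle gives $F=0$ on $Z$. Thus $X_j/F$ omits every such value $b$ on $\{F\neq0\}$, that is, $|X_j/F|\leq C$.
\end{proof}

For $H=1$ there are two further criteria. Let $\kappa_D$ denote the Kobayashi--Royden metric. For bounded convex domains condition (iii) below holds by Lempert's theorem \cite{Lem 1981}, and the result is then due to Wang \cite{Wan 2026}. We adapt his use of complex extreme points.

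\begin{theorem}\label{thm:one}
Let $D$ be hyperconvex and $K_D(0)\lambda^{2n}(I)=1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $D\simeq I$;
\item $K_D(\cdot,0)$ has no zeros;
\item $\kappa_D(0;\cdot)=A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are invariant and hold for $I$, so they follow from (i). Since $F:=F_1=K_D(\cdot,0)/K_D(0)$, condition (ii) implies (i) by Proposition~\ref{prop:poles}.

Assume (iii). As $F(0)=1$, Lemma~\ref{lem:linear} applies. Expand $\Psi:=\Phi^{-1}=\sum_{j\geq1}\Psi_j$ in homogeneous polynomial maps, and let $p\neq0$ be a component of some $\Psi_j$. Among the points of $\overline I=\{A\leq1\}$ where $|p|$ attains its maximum choose one, $x$, of the largest Euclidean norm. Then $A(x)=1$.

By (iii) and Montel's theorem there is a holomorphic map $f$ from the unit disc to $\overline D$ with $f(0)=0$, $f'(0)=x$ and $G(f(\zeta))\leq\log|\zeta|$ near $0$. The germ $\psi(\zeta):=\Phi(f(\zeta))/\zeta$ takes values in $\overline I$, and $\psi(0)=x$. By the maximum principle $p\circ\psi$ is constant, and then so is $\psi$. Hence $f(\zeta)=\Psi(\zeta x)$, and Cauchy's inequality gives $|p(x)|\leq\sup_D|z|$. Therefore the series for $\Psi$ converges locally uniformly in $I$.

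Let $b:=\sup\{a\leq0:\Psi(e^aI)\subset D\}$. The identities $(F\circ\Psi)\det\Psi'=1$ and $\Psi'(w)w=V(\Psi(w))$ continue analytically to $e^bI$. By \eqref{eq:flow}, $G\circ\Psi=\log A$ there. If $b<0$, then $\Psi(e^b\overline I)$ lies in the compact set $\{G\leq b\}$, which contradicts the choice of $b$. So $b=0$ and $\Psi:I\to D$ is proper. It has degree one over a neighborhood of $0$, hence it is biholomorphic.
\end{proof}

\section{Examples and the failure of logarithmic convexity}\label{sec:examples}

\begin{example}\label{ex:main}
For $m\geq2$ and $R>0$ let
\[
\Omega_{m,R}:=\{z\in\CC^n:|z-e_1|^m<R|z_1|\},\qquad e_1:=(1,0,\dots,0),
\]
and take $e_1$ as the pole. This is a bounded domain whose closure misses $\{z_1=0\}$. Put $\Phi:=(z-e_1)z_1^{-1/m}$. The function $\log|\Phi|-\frac1m\log R$ is plurisubharmonic, maximal off $e_1$, zero on the boundary, and has a logarithmic pole at $e_1$. So it is the Green function. Hence $\Omega_{m,R}$ is hyperconvex and $m$-balanced, and $I$ is the ball of radius $R^{1/m}$.

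Let $R>m^m/(m-1)^{m-1}$. Then $\Omega_{m,R}$ contains the circle $\{\zeta e_1:|\zeta|=1/(m-1)\}$. So it is not simply connected, and it is not biholomorphic to any balanced domain. The only critical point of $G$ is $-e_1/(m-1)$, so the boundary is smooth and real analytic. Nevertheless, by Theorem~\ref{thm:degrees}, equality holds in \eqref{eq:suita} whenever $m$ divides $n+\deg H$.

For $m=n\geq2$ this includes $H=1$. Thus strong pseudoconvexity in Theorem~\ref{thm:strong} cannot be replaced by real analyticity of the boundary. The case $n=1$ shows that the assumption $n\geq2$ is needed there, too.
\end{example}

\begin{example}
Wang's theorem on convex domains does not extend to a single $H$ of positive degree. For small $\varepsilon>0$ put $y:=z_1^2+\varepsilon z_2^3$ and
\[
D:=\{z\in\CC^2:|z_2|<1,\ |y|+|z_2|^2<2\}.
\]
At boundary points where $|y|+|z_2|^2=2$ we have $|z_1|>1/2$, so near them this function is $C^2$-close to $|z|^2$. Thus the domain $D$ is locally convex, hence convex. The function
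\[
\tfrac12\log\max\{|z_2|^2,(|y|+|z_2|^2)/2\}
\]
has a logarithmic pole at $0$ and vanishes on $\partial D$. It is maximal off $0$, being logarithmically quasi-homogeneous in $(y,z_2)$. So it equals $G$.

Let $X:=(2z_1^2-\varepsilon z_2^3,\,2z_1z_2)$ and $F:=2z_1$. Then $Xy=2Fy$, $Xz_2=Fz_2$ and $\dv X=3F$, so \eqref{eq:field} holds with $N=3$. By Theorem~\ref{thm:main}, $z_1\in\EE_1$. But $X/F$ has a pole along $\{z_1=0\}$, so $D\not\simeq I$.
\end{example}

It was asked in \cite{Blo-Zwo 2020} whether $a\mapsto\log K^H_{D_a}(0)$ is convex, as it is for $H=1$. By \cite{Bao-Gua-Sun 2025} it is a minimum of convex functions. The answer is negative already for annuli.

\begin{theorem}\label{thm:convex}
Let $n=1$ and $H(z)=z$. If $R$ is large, then for $D=\Omega_{4,R}$, with the pole $1$ translated to the origin, the function $a\mapsto\log K_{D_a}^H(0)$ is not convex on $(-\infty,0]$.
\end{theorem}

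\begin{proof}
Let $M(\rho)$ be the minimum of $\|f\|^2$ over $f\in L_h^2(\Omega_{4,\rho^3})$ with $f(1)=0$ and $f'(1)=1$. The sublevel sets of the Green function of $\Omega_{4,R}$ are the domains $\Omega_{4,Re^{4a}}$. So it suffices to show that $\log(\pi\rho^2/M(\rho))$ is not a convex function of $\log\rho\in\mathbb R$. We shall prove that, as $\rho\to\infty$,
\begin{equation}\label{eq:M}
\pi\rho^2+6\pi\log\rho-O(1)\leq M(\rho)\leq\pi\rho^2+O(\rho).
\end{equation}
Then this function is eventually negative and tends to $0$, which is impossible for a convex function.

We have $\Omega_{4,\rho^3}\subset\{\rho^{-3}/2<|z|<\rho+C\}$, so $f=1-1/z$ gives the upper bound in \eqref{eq:M}.

For the lower bound put $r:=2\rho^{-3}$ and $\rho_1:=\rho-C/\rho$, with $C$ large. Since $(z-1)^4/z=(z-\frac43)^3+O(|z|)$ at infinity, the maximum principle shows that
\[
\{|z|>r,\ |z-\tfrac43|<\rho_1\}\subset\Omega_{4,\rho^3}
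\]
for large $\rho$. On this set write the minimal function as
\[
f=\sum_{j\geq0}a_j(z-\tfrac43)^j+\sum_{j\geq1}b_jz^{-j}.
\]
The two sums are orthogonal on each of the disjoint annuli $\{2<|z-\frac43|<\rho_1\}$ and $\{r<|z|<\frac12\}$. Therefore
\begin{multline*}
M(\rho)\geq\sum_{j\geq0}\frac{\pi|a_j|^2}{j+1}\big(\rho_1^{2j+2}-4^{j+1}\big)+2\pi|b_1|^2\log\frac1{2r}\\
+\sum_{j\geq2}\frac{\pi|b_j|^2}{j-1}\big(r^{2-2j}-4^{j-1}\big).
\end{multline*}
As $M(\rho)=O(\rho^2)$, we get $|a_j|\leq C'\sqrt{j+1}\,\rho_1^{-j}$ for $j\geq0$ and $|b_j|\leq C'\sqrt j\,\rho\,r^{j-1}$ for $j\geq2$. The conditions $f(1)=0$ and $f'(1)=1$ now read
\[
a_0-\tfrac13a_1+b_1=O(\rho^{-2}),\qquad a_1-b_1=1+O(\rho^{-2}).
\]
Hence $b_1=-1+O(\rho^{-1})$ and $a_0=1-\frac23a_1+O(\rho^{-2})$. Keeping only the terms with $a_0$, $a_1$ and $b_1$, we obtain
\[
M(\rho)\geq\pi\rho^2-\tfrac{4\pi}3\rho^2|a_1|+\tfrac\pi3\rho^4|a_1|^2+6\pi\log\rho-O(1).
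\]
The sum of the second and third terms is at least $-4\pi/3$, and \eqref{eq:M} follows.
\end{proof}

\begin{remark}
Two questions are not settled here.
\begin{itemize}
\item Can hyperconvexity be dropped from the converse part of Theorem~\ref{thm:main} and, allowing a pluripolar exceptional set, from Corollary~\ref{cor:gcd}? Our proofs of these results use the relative compactness of the sets $\{G<a\}$.
\item Does equality for $H=1$ force $D\simeq I$ when $D$ is hyperconvex and simply connected?
\end{itemize}
\end{remark}

\end{document}
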